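\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\HC}{\mathcal{HC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Lefschetz principle]{A short proof of the Lefschetz principle for $\GL(n,\C)$ and $\GL(m,\mathbb Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

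\begin{abstract}
Chan and Wong defined an exact functor from Harish-Chandra modules of $\GL_n(\C)$ to modules of the graded Hecke algebra of type A. They proved that it respects parabolic induction, standard modules, irreducibility and unitarity, and that it turns tensor products into Bernstein-Zelevinsky functors. We give a short proof of these results. Induction and unitarity follow from a second formula for the polynomial generators of the Hecke algebra. Irreducibility and non-vanishing follow from classical Schur-Weyl duality.
\end{abstract}

\maketitle

\section{Introduction}

According to Harish-Chandra's Lefschetz principle, a phenomenon in the representation theory of real groups should have a $p$-adic counterpart. For general linear groups, one can try to explain such parallels by a functor. By \cite{Bo76, Lu89}, the Iwahori-spherical representations of $\GL_m(\mathbb Q_p)$ are governed by the graded Hecke algebra $\HH_m$, so the natural target is the category $\mathcal H_m$ of finite-dimensional $\HH_m$-modules.

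Arakawa-Suzuki \cite{AS98} constructed functors of this kind on category $\mathcal O$. Ciubotaru-Trapa \cite{CT11, CT12} did so for real classical groups; see also \cite{Od07, EFM09}. The case of $\GL_n(\C)$ is due to Chan-Wong \cite{CW23}, whose work is taken further in \cite{Hu24}. In these settings, preservation of irreducibility has been proved with contravariant forms \cite{Su98}, by comparing intersection cohomology \cite{CT12}, and with Hermitian duals and Zelevinsky's theory of derivatives \cite{CW23}.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{CW23}. To state them, write $\HC_n$ for the category of Harish-Chandra modules of $\GL_n(\C)$, put $K=U(n)$, and let $V$ be $\C^n$ with $g$ acting by $\bar g$. The Chan-Wong functor is
\[
\Gamma_{n,m}:\HC_n\to\mathcal H_m,\qquad \Gamma_{n,m}(X)=(X\otimes V^{\otimes m})^K .
\]
The action of $\HH_m$ is recalled in Section \ref{s functor}, and the remaining notation in Sections \ref{s prelim} and \ref{s std}.

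\begin{theorem}[{\cite[Theorem 1.1]{CW23}}] \label{thm main}
The following hold for all $n\geq 1$ and $m\geq 0$.
\begin{itemize}
\item (Theorem \ref{thm ind}) $\Gamma_{n,m}(Y_1\times Y_2)\cong\bigoplus_{m_1+m_2=m}\Gamma_{n_1,m_1}(Y_1)\times\Gamma_{n_2,m_2}(Y_2)$, naturally in $Y_a\in\HC_{n_a}$, where $n=n_1+n_2$.
\item (Theorem \ref{thm std}) The image of a standard module $X(\lambda_L,\lambda_R)$ is the standard module $\lambda(\frm(\lambda_L,\lambda_R))$ if $m=\hgt(\lambda_L,\lambda_R)$, and is zero otherwise.
\item (Theorem \ref{thm irr}) The image of an irreducible module $J(\lambda_L,\lambda_R)$ is the irreducible module $\St(\frm(\lambda_L,\lambda_R))$ if $m=\hgt(\lambda_L,\lambda_R)$, and is zero otherwise.
\item (Theorem \ref{thm herm}) $\Gamma_{n,m}$ commutes with Hermitian duals, and the image of a unitary module is unitary or zero.
\end{itemize}
\end{theorem}

The second theorem relates the Schur functor $\mathbb S_\tau$ to the generalized Bernstein-Zelevinsky functor $\mathbf{BZ}_\tau=\Hom_{S_i}(\tau,-)$.

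\begin{theorem}[{\cite[Theorem 1.2]{CW23}; Theorem \ref{thm bz} below}] \label{thm main2}
For an irreducible representation $\tau$ of $S_i$, one has $\mathbf{BZ}_\tau(\Gamma_{n,m+i}(X))\cong\Gamma_{n,m}(X\otimes\mathbb S_\tau(V))$, naturally in $X\in\HC_n$.
\end{theorem}

Our proof differs from the original one in two places.
\begin{itemize}
\item The generators $y_l\in\HH_m$ are defined using the right copy of $\mathfrak{gl}_n$ in the complexified Lie algebra. On $K$-invariants they also have a mirror formula using the left copy (Lemma \ref{lem mirror}). On an induced module, $y_lF$ has two components, and each formula computes one of them at once. This replaces the eleven lemmas of \cite[Section 4]{CW23}. The adjoint of one formula is the other up to sign and reversal of the factors, which gives unitarity.
\item The algebra $(U(\mathfrak{gl}_n)\otimes\End V^{\otimes m})^K$ acts irreducibly on $\Gamma_{n,m}(X)$ if $X$ is irreducible and $\Gamma_{n,m}(X)\neq0$. By Schur-Weyl duality, this algebra is generated by the image of $\HH_m$ and the center of $U(\mathfrak{gl}_n)$. Non-vanishing is read off from the lowest $K$-type. Thus we need no thickening of parameters, no Hermitian duality, and neither the theorem on composition factors nor the theorem on highest derivatives \cite[Theorems 7.1 and 8.1]{Ze80}. All of these enter \cite[Section 9]{CW23}.
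\end{itemize}

Several of the ingredients have precedents. Trading the right action for the left one modulo $\frk$ is a step in the computations of \cite[Sections 4 and 7]{CW23}, whose treatment of Hermitian forms is related to \cite{CT11}; Lemma \ref{lem mirror} does this once and for all. Studying a module through the action of a centralizer of $K$ goes back to Harish-Chandra \cite{HC54} and Lepowsky-McCollum \cite{LM73}. Khoroshkin-Nazarov \cite{KN12} combined that method with a generation theorem for invariants to obtain irreducible modules of Yangians. The commutative version of Lemma \ref{lem gen} is a case of the tensor first fundamental theorem, for which see Procesi \cite{Pr20}. The computation for $\GL_1(\C)$ and the proof of Theorem \ref{thm main2} were already short, and ours are essentially those of \cite{CW23}. No result of \cite{CW23} is assumed.

\section{Preliminaries} \label{s prelim}

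\subsection{Complex groups}
We view $G=\GL_n(\C)$ as a real group. Its Lie algebra $\frg_0=\mathfrak{gl}_n(\C)$ has complexification $\frg=\frg_0\oplus\frg_0$, in which it sits by $E\mapsto(E,\bar E)$. Put $E^L=(E,0)$ and $E^R=(0,E)$, and let $\frg^R$ be the second summand. With $E_{ij}$ the matrix units, the complexified Lie algebra of $K$ is
\begin{equation} \label{eq k}
\frk=\mathrm{span}\{E_{ij}^R-E_{ji}^L\},\qquad\text{so that}\qquad \frg=\frg^R\oplus\frk\ \text{ as vector spaces.}
\end{equation}
For $k\in K$ we have $\mathrm{Ad}(k)E^R=(\bar kE\bar k^{-1})^R$. On $V$, the element $E^L$ acts by $0$ and $E^R$ acts by $E$.

We use Schur-Weyl duality in the following form \cite[Chapters 4 and 9]{GW09}.
\begin{itemize}
\item[(SW1)] The commutant of $U(n)$ in $\End((\C^n)^{\otimes N})$ is spanned by the permutations of the factors.
\item[(SW2)] If $\mu\in\mathbb Z_{\geq0}^n$ has sum $N$, then the $U(n)$-type of extremal weight $\mu$ occurs in $(\C^n)^{\otimes N}$.
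\end{itemize}

\subsection{Representation theory of $\GL_n(\C)$}
A Harish-Chandra module is an admissible $(\frg,K)$-module of finite length. Let $n=n_1+n_2$, and let $P$ be the block upper triangular subgroup with Levi factor $\GL_{n_1}(\C)\times\GL_{n_2}(\C)$. For $Y_a\in\HC_{n_a}$, the module $Y_1\times Y_2$ consists of the $K$-finite smooth functions $f$ from $G$ to a globalization of $Y_1\boxtimes Y_2$ such that
\begin{equation} \label{eq ind}
f(pg)=|\det g_1|^{n_2}\,|\det g_2|^{-n_1}\,(g_1,g_2)\cdot f(g)\qquad\text{for } p=\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}\in P.
\end{equation}
Here $|\cdot|$ is the usual absolute value, and the action is by right translation. This product is associative.

For $a-b\in\mathbb Z$, let $\chi_{a,b}(z)=z^a\bar z^b$. A \emph{parameter} is a pair $\lambda_L,\lambda_R\in\C^n$ with $\mu=\lambda_L-\lambda_R\in\mathbb Z^n$. Its principal series is
\[
X(\lambda_L,\lambda_R)=\chi_{\lambda_{L,1},\lambda_{R,1}}\times\dots\times\chi_{\lambda_{L,n},\lambda_{R,n}} .
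\]
It is called \emph{standard} if $\mathrm{Re}(\lambda_{L,i}+\lambda_{R,i})$ is weakly decreasing in $i$.

\begin{theorem}[\cite{PRV67, Zh74, Du75}] \label{thm Zh}
The $K$-type of extremal weight $\mu$ has multiplicity one in $X(\lambda_L,\lambda_R)$. Let $J(\lambda_L,\lambda_R)$ be the composition factor containing it.
\begin{enumerate}
\item The modules $J(\lambda_L,\lambda_R)$ exhaust the irreducible objects of $\HC_n$, and $J(w\lambda_L,w\lambda_R)\cong J(\lambda_L,\lambda_R)$ for $w\in S_n$.
\item A standard $X(\lambda_L,\lambda_R)$ has a unique maximal submodule, with quotient $J(\lambda_L,\lambda_R)$.
\end{enumerate}
\end{theorem}

\subsection{Graded Hecke algebras}
The algebra $\HH_m$ is generated by $\C[S_m]$, with simple transpositions $s_1,\dots,s_{m-1}$, and by $\C[y_1,\dots,y_m]$, subject to
\[
s_ly_l-y_{l+1}s_l=1,\qquad s_ly_k=y_ks_l\quad(k\neq l,l+1).
\]
We put $\HH_0=\C$. As a vector space, $\HH_m=\C[S_m]\otimes\C[y_1,\dots,y_m]$. For $m=m_1+m_2$, we embed $\HH_{m_1}\otimes\HH_{m_2}$ in $\HH_m$ by shifting the indices of the second factor by $m_1$. Then
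\begin{equation} \label{eq hind}
\pi_1\times\pi_2:=\HH_m\otimes_{\HH_{m_1}\otimes\HH_{m_2}}(\pi_1\boxtimes\pi_2)=\bigoplus_{w\in S_m/(S_{m_1}\times S_{m_2})}w\otimes(\pi_1\boxtimes\pi_2).
\end{equation}

\subsection{Representation theory of $\HH_m$}
A \emph{segment} is a set $[a,b]=\{a,a+1,\dots,b\}\subset\C$, and $[a,a-1]=\emptyset$. If $[a,b]$ has $m$ elements, $\St([a,b])$ is the one-dimensional $\HH_m$-module on which $s_l=-1$ and $y_l=a+l-1$. Write $[a,b]<[a',b']$ if $a'-a$ and $b'-b$ are positive integers and $a'\leq b+1$.

Let $\frm=\{\Delta_1,\dots,\Delta_r\}$ be a multiset of non-empty segments, numbered so that $\Delta_i\not<\Delta_j$ for $i<j$. Its \emph{standard module} is $\lambda(\frm)=\St(\Delta_1)\times\dots\times\St(\Delta_r)$. This module does not depend on the numbering and has a unique irreducible quotient, denoted $\St(\frm)$ \cite{Ze80, Ro86}.

\section{The functor and a mirror formula} \label{s functor}

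\subsection{The Arakawa-Suzuki action}
Let $X\in\HC_n$, and let $E^{(l)}$ denote the matrix $E$ acting on the $l$-th factor of $V^{\otimes m}$. For distinct $k,l\in\{1,\dots,m\}$, the operator $\Omega_{kl}=\sum_{i,j}E_{ij}^{(k)}E_{ji}^{(l)}$ exchanges the $k$-th and $l$-th factors. On $X\otimes V^{\otimes m}$, define
\[
R_l=\sum_{i,j}E_{ij}^R\otimes E_{ji}^{(l)},\qquad L_l=\sum_{i,j}E_{ij}^L\otimes E_{ij}^{(l)} .
\]
Following \cite{AS98}, let $\HH_m$ act by
\begin{equation} \label{eq right}
s_l=-\Omega_{l,l+1},\qquad y_l=R_l+\sum_{1\leq k<l}\Omega_{kl}+\frac n2 .
\end{equation}

Let us check the relations. The tensor $\Omega=\sum E_{ij}\otimes E_{ji}$ is invariant under conjugation, so the operators \eqref{eq right} commute with $K$ and with $\frg^R$. Now $y_l-\frac n2$ is the action of $\Omega$ on $(X\otimes V^{\otimes(l-1)})\otimes V$. It therefore commutes with the $\frg^R$-endomorphisms $y_1,\dots,y_{l-1}$ of the first factor. Permuting the factors in \eqref{eq right} gives $s_ly_ls_l=y_{l+1}+s_l$, and $s_ly_ks_l=y_k$ for $k\neq l,l+1$.

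\begin{definition}[\cite{CW23}]
$\Gamma_{n,m}(X)$ is the space $(X\otimes V^{\otimes m})^K$ with the action \eqref{eq right}.
\end{definition}

This space is finite-dimensional because $X$ is admissible, and $\Gamma_{n,m}$ is exact because $K$ is compact.

\subsection{The mirror formula}

\begin{lemma} \label{lem mirror}
On $\Gamma_{n,m}(X)$,
\begin{equation} \label{eq left}
y_l=L_l-\sum_{l<k\leq m}\Omega_{kl}-\frac n2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq k}, every $F\in\Gamma_{n,m}(X)$ is killed by $(E_{ij}^R-E_{ji}^L)\otimes1+\sum_kE_{ij}^{(k)}$. Multiply on the left by $E_{ji}^{(l)}$ and sum over $i,j$. Since $\sum_{i,j}E_{ji}E_{ij}=n$, we get
\[
\Big(R_l-L_l+\sum_{k\neq l}\Omega_{kl}+n\Big)F=0 .
\]
Subtracting this from \eqref{eq right} gives \eqref{eq left}.
\end{proof}

\section{Parabolic induction under $\Gamma_{n,m}$} \label{s ind}

\subsection{Evaluation at the identity}
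Let $X=Y_1\times Y_2$ and $Y=Y_1\boxtimes Y_2$. Put $I_1=\{1,\dots,n_1\}$ and $I_2=\{n_1+1,\dots,n\}$. Let $V=V_1\oplus V_2$ be the corresponding decomposition, and let $K_a=U(n_a)$. We write $\ev$ both for the map $X\to Y$, $f\mapsto f(1)$, and for its tensor product with the identity of $V^{\otimes m}$.

Since $G=PK$ and $P\cap K=K_1\times K_2$, Frobenius reciprocity gives an isomorphism of $S_m$-modules
\[
\ev:\Gamma_{n,m}(X)\xrightarrow{\ \sim\ }(Y\otimes V^{\otimes m})^{K_1\times K_2}.
\]
For $m_1+m_2=m$, let $\mathcal W_{m_1,m_2}\subset\Gamma_{n,m}(X)$ be the preimage of
\[
(Y\otimes V_1^{\otimes m_1}\otimes V_2^{\otimes m_2})^{K_1\times K_2}=\Gamma_{n_1,m_1}(Y_1)\boxtimes\Gamma_{n_2,m_2}(Y_2).
\]
Expanding $(V_1\oplus V_2)^{\otimes m}$, we find
\begin{equation} \label{eq dec}
\Gamma_{n,m}(X)=\bigoplus_{m_1+m_2=m}\ \bigoplus_{w\in S_m/(S_{m_1}\times S_{m_2})}w\,\mathcal W_{m_1,m_2}.
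\end{equation}

\begin{lemma} \label{lem W}
The space $\mathcal W_{m_1,m_2}$ is stable under $\HH_{m_1}\otimes\HH_{m_2}$, and $\ev$ identifies it with $\Gamma_{n_1,m_1}(Y_1)\boxtimes\Gamma_{n_2,m_2}(Y_2)$ as a module.
\end{lemma}

\begin{proof}
Only the action of the $y_l$ is in question. Differentiating \eqref{eq ind} gives, for $S=L$ and for $S=R$,
\[
\ev\circ E_{ij}^S=
\begin{cases}
(E_{ij}^S+\frac{n_2}2\delta_{ij})\circ\ev& i,j\in I_1,\\
0& i\in I_1,\ j\in I_2,\\
(E_{ij}^S-\frac{n_1}2\delta_{ij})\circ\ev& i,j\in I_2.
\end{cases}
\]
Fix $l$, and let $p_a$ be the projection of the $l$-th copy of $V$ onto $V_a$. Multiplying $L_l$ on the left by $p_1$ keeps the terms with $i\in I_1$. Multiplying $R_l$ on the left by $p_2$ keeps those with $j\in I_2$. In both cases the one block missing from the list above, namely $i\in I_2$ and $j\in I_1$, disappears. Hence
\[
p_1\ev L_l=\Big(L_l'+\frac{n_2}2p_1\Big)\ev,\qquad p_2\ev R_l=\Big(R_l''-\frac{n_1}2p_2\Big)\ev ,
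\]
where $L'_l=\sum_{i,j\in I_1}E_{ij}^L\otimes E_{ij}^{(l)}$ and $R''_l=\sum_{i,j\in I_2}E_{ij}^R\otimes E_{ji}^{(l)}$ act on $Y\otimes V^{\otimes m}$.

Let $F\in\mathcal W_{m_1,m_2}$ and $\xi=\ev F$. We compute the two components of $\ev(y_lF)$, the first by \eqref{eq left} and the second by \eqref{eq right}:
\begin{align*}
p_1\ev(y_lF)&=\Big(L'_l-\sum_{k>l}p_1\Omega_{kl}-\frac{n_1}2p_1\Big)\xi,\\
p_2\ev(y_lF)&=\Big(R''_l+\sum_{k<l}p_2\Omega_{kl}+\frac{n_2}2p_2\Big)\xi .
\end{align*}
Here $p_a\Omega_{kl}\xi$ equals $\Omega_{kl}\xi$ if the $k$-th factor of $V_1^{\otimes m_1}\otimes V_2^{\otimes m_2}$ is $V_a$, and is zero otherwise.

If $l\leq m_1$, every term of the second line vanishes. The first line is $(L'_l-\sum_{l<k\leq m_1}\Omega_{kl}-\frac{n_1}2)\xi$, which is $(y_l\otimes1)\xi$ by \eqref{eq left} for $Y_1$.

If $l>m_1$, every term of the first line vanishes. The second line is $(R''_l+\sum_{m_1<k<l}\Omega_{kl}+\frac{n_2}2)\xi$, which is $(1\otimes y_{l-m_1})\xi$ by \eqref{eq right} for $Y_2$.
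\end{proof}

\subsection{The isomorphism}

\begin{theorem} \label{thm ind}
Let $Y_a\in\HC_{n_a}$ for $a=1,\dots,r$, and let $n=n_1+\dots+n_r$. There is a natural isomorphism of $\HH_m$-modules
\[
\Gamma_{n,m}(Y_1\times\dots\times Y_r)\cong\bigoplus_{m_1+\dots+m_r=m}\Gamma_{n_1,m_1}(Y_1)\times\dots\times\Gamma_{n_r,m_r}(Y_r).
\]
\end{theorem}

\begin{proof}
By associativity we may take $r=2$. By Lemma \ref{lem W}, $h\otimes\xi\mapsto h\ev^{-1}(\xi)$ is a natural $\HH_m$-map from the right side to the left side. It carries the summands in \eqref{eq hind} isomorphically onto those in \eqref{eq dec}.
\end{proof}

\section{Standard modules} \label{s std}

The \emph{height} $\hgt(\lambda_L,\lambda_R)$ of a parameter is $\mu_1+\dots+\mu_n$ if all $\mu_i\geq0$, and is $-\infty$ otherwise. In the first case, put $\Delta_i=[\lambda_{R,i}+\frac12,\lambda_{L,i}-\frac12]$, a segment with $\mu_i$ elements. Let $\frm(\lambda_L,\lambda_R)$ be the multiset of the non-empty $\Delta_i$.

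\begin{theorem} \label{thm std}
We have
\[
\Gamma_{n,m}(X(\lambda_L,\lambda_R))\cong
\begin{cases}\St(\Delta_1)\times\dots\times\St(\Delta_n)&\text{if } m=\hgt(\lambda_L,\lambda_R),\\ 0&\text{otherwise.}\end{cases}
\]
If $X(\lambda_L,\lambda_R)$ is standard, the module in the first case is $\lambda(\frm(\lambda_L,\lambda_R))$.
\end{theorem}

\begin{proof}
Let $n=1$. Then $z\in U(1)$ acts on the line $\chi_{a,b}\otimes V^{\otimes m}$ by $z^{a-b-m}$, so there are invariants exactly when $m=a-b$. On this line $\Omega_{kl}=1$ and $R_l=b$. Thus $s_l=-1$ and $y_l=b+l-\frac12$, which describes $\St([b+\frac12,a-\frac12])$. Theorem \ref{thm ind} now gives the formula for all $n$.

The endpoints of $\Delta_i$ add up to $\lambda_{L,i}+\lambda_{R,i}$. So $\Delta_i<\Delta_j$ forces $\mathrm{Re}(\lambda_{L,i}+\lambda_{R,i})<\mathrm{Re}(\lambda_{L,j}+\lambda_{R,j})$. For a standard module this cannot happen when $i<j$.
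\end{proof}

\section{Hermitian forms under $\Gamma_{n,m}$} \label{s herm}

The Hermitian dual $X^h$ of $X\in\HC_n$ is the $K$-finite part of its conjugate dual space. The sesquilinear pairing of $X$ with $X^h$ is $K$-invariant and satisfies
\[
\langle(E_1,E_2)x,f\rangle=-\langle x,(\bar E_2,\bar E_1)f\rangle .
\]
Let $w_0\in S_m$ be the longest element. The algebra $\HH_m$ has a conjugate-linear anti-involution with $s_l^*=s_l$ and $y_l^*=-w_0y_{m+1-l}w_0^{-1}$. The Hermitian dual $\pi^*$ of $\pi\in\mathcal H_m$ is its conjugate dual space, with $\langle hx,f\rangle=\langle x,h^*f\rangle$. On either side, a module is \emph{Hermitian} if it is isomorphic to its Hermitian dual. It is \emph{unitary} if some such isomorphism comes from a positive definite form.

\begin{theorem} \label{thm herm}
For $X\in\HC_n$, we have $\Gamma_{n,m}(X^h)\cong\Gamma_{n,m}(X)^*$. If $X$ is Hermitian (resp. unitary), then $\Gamma_{n,m}(X)$ is Hermitian (resp. unitary) or zero.
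\end{theorem}

\begin{proof}
Tensor the pairing of $X$ and $X^h$ with the standard inner product of $V^{\otimes m}$. The result is $K$-invariant and non-degenerate, so it restricts to a perfect pairing of $\Gamma_{n,m}(X)$ with $\Gamma_{n,m}(X^h)$.

Each $\Omega_{kl}$ is self-adjoint, and hence so is $s_l$. The adjoints of $E_{ij}^R$ and $E_{ji}^{(l)}$ are $-E_{ij}^L$ and $E_{ij}^{(l)}$, so the adjoint of $R_l$ is $-L_l$. By \eqref{eq right}, the adjoint of $y_l$ is
\[
-\Big(L_l-\sum_{k<l}\Omega_{kl}-\frac n2\Big).
\]
Up to sign, $w_0$ reverses the factors of $V^{\otimes m}$. So by \eqref{eq left}, this operator equals $-w_0y_{m+1-l}w_0^{-1}=y_l^*$ on $\Gamma_{n,m}(X^h)$. This proves the isomorphism and the assertion on Hermitian modules.

Finally, if the form on $X$ is positive definite, so is the form on $X\otimes V^{\otimes m}$, and so is its restriction to $\Gamma_{n,m}(X)$.
\end{proof}

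\section{Bernstein-Zelevinsky functors and tensor products} \label{s bz}

Let $\tau$ be an irreducible representation of $S_i$. For $\pi\in\mathcal H_{m+i}$, put $\mathbf{BZ}_\tau(\pi)=\Hom_{S_i}(\tau,\pi)$, where $S_i$ is generated by $s_1,\dots,s_{i-1}$. It is an $\HH_m$-module, with $s_l$ and $y_l$ acting through $s_{i+l}$ and $y_{i+l}$. Put $\mathbb S_\tau(V)=\Hom_{S_i}(\tau,V^{\otimes i})$, where $s_k$ acts on $V^{\otimes i}$ by $-\Omega_{k,k+1}$.

\begin{theorem} \label{thm bz}
There is an isomorphism $\mathbf{BZ}_\tau(\Gamma_{n,m+i}(X))\cong\Gamma_{n,m}(X\otimes\mathbb S_\tau(V))$, natural in $X\in\HC_n$.
\end{theorem}

\begin{proof}
The operator $R_l$ attached to the module $X\otimes V^{\otimes i}$ is the operator $R_{i+l}+\sum_{k\leq i}\Omega_{k,i+l}$ attached to $X$. So by \eqref{eq right}, $\Gamma_{n,m}(X\otimes V^{\otimes i})$ is the space $\Gamma_{n,m+i}(X)$, with $s_l$ and $y_l$ acting through $s_{i+l}$ and $y_{i+l}$. The group $S_i$ acts on $X\otimes V^{\otimes i}$ by $(\frg,K)$-automorphisms. Now apply $\Hom_{S_i}(\tau,-)$, which commutes with $\Gamma_{n,m}$.
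\end{proof}

\section{Irreducibility under $\Gamma_{n,m}$} \label{s irr}

Let $U$ be the enveloping algebra of $\frg^R$, and let $Z$ be its center. The algebra $U\otimes\End V^{\otimes m}$ acts on $X\otimes V^{\otimes m}$, and $K$ acts on this algebra by conjugation. The subalgebra
\[
\mathcal A=(U\otimes\End V^{\otimes m})^K
\]
preserves $\Gamma_{n,m}(X)$. It contains $Z$, the $R_l$ and the permutations of the factors. We will use that a $K$-equivariant surjection of locally finite $K$-modules is surjective on invariants.

\subsection{Generators of $\mathcal A$}

\begin{lemma} \label{lem gen}
The algebra $\mathcal A$ is generated by $Z$, the $R_l$ and the permutations.
\end{lemma}

\begin{proof}
Filter $U\otimes\End V^{\otimes m}$ by the degree in $U$. Identify $\mathrm{gr}\,U$ with the polynomial functions of a matrix $x$ by $E^R\mapsto\tr(Ex)$, so that $E_{ij}^R$ has symbol $x_{ji}$. Then $R_l$ has symbol $x^{(l)}$, and the central element $\sum E^R_{i_1i_2}E^R_{i_2i_3}\cdots E^R_{i_ki_1}$ has symbol $\tr(x^k)$. By induction on the degree, it suffices to show that every invariant symbol is a polynomial in the $x^{(l)}$, the $\tr(x^k)$ and the permutations.

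The space of symbols of degree $d$ is a $K$-equivariant quotient of $(\End V)^{\otimes(m+d)}$, via
\[
A_1\otimes\dots\otimes A_{m+d}\longmapsto\tr(A_{m+1}x)\cdots\tr(A_{m+d}x)\;A_1\otimes\dots\otimes A_m .
\]
By (SW1), its invariants are spanned by the images of the permutation operators $\sum E_{i_1i_{\sigma(1)}}\otimes\dots\otimes E_{i_{m+d}i_{\sigma(m+d)}}$, for $\sigma\in S_{m+d}$. These images are
\begin{equation} \label{eq sigma}
\sum_{i_1,\dots,i_{m+d}}\Big(\prod_{k>m}x_{i_{\sigma(k)}i_k}\Big)\,E_{i_1i_{\sigma(1)}}\otimes\dots\otimes E_{i_mi_{\sigma(m)}} .
\end{equation}

For $l\leq m$, let $a_l\geq0$ be minimal with $w(l):=\sigma^{a_l+1}(l)\leq m$. Then $w\in S_m$. In \eqref{eq sigma}, sum over the indices $i_k$ with $k>m$ by following the cycles of $\sigma$. A cycle of length $c$ inside $\{m+1,\dots,m+d\}$ contributes $\tr(x^c)$. Since $\sum_jx_{qj}E_{pj}=E_{pq}x$, the indices attached to $\sigma(l),\dots,\sigma^{a_l}(l)$ turn the $l$-th factor into $E_{i_li_{w(l)}}x^{a_l}$. Thus \eqref{eq sigma} is a product of traces $\tr(x^c)$ times
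\[
\Big(\sum_{i_1,\dots,i_m}E_{i_1i_{w(1)}}\otimes\dots\otimes E_{i_mi_{w(m)}}\Big)\big(x^{a_1}\otimes\dots\otimes x^{a_m}\big).
\]
The first factor is a permutation and the second is a monomial in the $x^{(l)}$.
\end{proof}

\subsection{Cyclic submodules}
Fix a basis $\{e_\alpha\}$ of $V^{\otimes m}$. For $F=\sum_\alpha f_\alpha\otimes e_\alpha\in\Gamma_{n,m}(X)$, let $X_F\subset X$ be the $(\frg,K)$-submodule generated by the $f_\alpha$.

\begin{proposition} \label{prop cyclic}
If $Z$ acts on $X$ by scalars, then $\HH_mF=\Gamma_{n,m}(X_F)$ for every $F\in\Gamma_{n,m}(X)$.
\end{proposition}

\begin{proof}
The span of the $f_\alpha$ is $K$-stable because $F$ is invariant. By \eqref{eq k} and the Poincar\'e-Birkhoff-Witt theorem, $U(\frg)=U\cdot U(\frk)$. Hence $X_F=\sum_\alpha Uf_\alpha$. The map
\[
U\otimes\End V^{\otimes m}\to X_F\otimes V^{\otimes m},\qquad a\mapsto aF,
\]
is therefore onto: for $u\in U$, the tensor product of $u$ with a suitable matrix unit goes to $uf_\alpha\otimes e_\beta$. The map is $K$-equivariant, again because $F$ is invariant. Taking invariants gives $\mathcal AF=\Gamma_{n,m}(X_F)$.

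By \eqref{eq right}, the $R_l$ and the permutations generate the same algebra of operators as $\HH_m$. So Lemma \ref{lem gen} gives $\mathcal AF=\HH_mF$.
\end{proof}

\subsection{The image of an irreducible module}

\begin{theorem} \label{thm irr}
Let $J=J(\lambda_L,\lambda_R)$. If $m=\hgt(\lambda_L,\lambda_R)$, then $\Gamma_{n,m}(J)$ is irreducible and isomorphic to $\St(\frm(\lambda_L,\lambda_R))$. For every other $m$ it is zero.
\end{theorem}

\begin{proof}
A simultaneous permutation of $\lambda_L$ and $\lambda_R$ changes neither $J$, nor the height, nor the multisegment. So by Theorem \ref{thm Zh}, we may assume that $X(\lambda_L,\lambda_R)$ is standard, with quotient $J$. By exactness and Theorem \ref{thm std}, $\Gamma_{n,m}(J)$ is zero unless $m=\hgt(\lambda_L,\lambda_R)$, in which case it is a quotient of $\lambda(\frm(\lambda_L,\lambda_R))$.

Suppose that $m=\hgt(\lambda_L,\lambda_R)$. As a $K$-module, $V$ is dual to the standard module $\C^n$, so
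\[
\Gamma_{n,m}(J)=\Hom_K\big((\C^n)^{\otimes m},J\big).
\]
The $K$-type of extremal weight $\mu$ occurs in $J$ by definition, and in $(\C^n)^{\otimes m}$ by (SW2). Hence $\Gamma_{n,m}(J)\neq0$.

The algebra $Z$ is central in $U(\frg)$, so it acts on $J$ by scalars by Schur's lemma. If $F\in\Gamma_{n,m}(J)$ is non-zero, then $J_F=J$, and Proposition \ref{prop cyclic} gives $\HH_mF=\Gamma_{n,m}(J)$. Thus $\Gamma_{n,m}(J)$ is an irreducible quotient of $\lambda(\frm(\lambda_L,\lambda_R))$, and so it is $\St(\frm(\lambda_L,\lambda_R))$.
\end{proof}

This completes the proof of Theorems \ref{thm main} and \ref{thm main2}.

\begin{remark}
The classification of $\HH_m$-modules served only to name the image in Theorem \ref{thm irr}. Even the uniqueness of the irreducible quotient can be recovered from Proposition \ref{prop cyclic}. Let $X$ be a standard module of height $m$, with maximal submodule $X'$. Like every principal series, $X$ has an infinitesimal character. Any $F\in\Gamma_{n,m}(X)$ outside $\Gamma_{n,m}(X')$ has $X_F=X$, and so generates $\Gamma_{n,m}(X)$. Since $\Gamma_{n,m}(X/X')\neq0$, it follows that $\Gamma_{n,m}(X')$ is the unique maximal submodule of $\Gamma_{n,m}(X)$.
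\end{remark}

\end{document}
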